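\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wt}{\widetilde}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{On tensor products of operators with almost regular spectral asymptotics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main term of the spectral asymptotics for a tensor product of compact operators with almost regular marginal asymptotics was found by N.~V.~Rastegaev through an analysis of several cases. A short self-contained proof of his results is given. For equal power exponents all the cases follow from one formula, which needs no additional restrictions on the slowly varying factors. In particular, a question he left open about incommensurable periods is answered.
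\end{abstract}

\section{Introduction}

Let $\cT$ and $\wt\cT$ be nonzero compact nonnegative self-adjoint operators, each acting in its own Hilbert space. Let $\lambda_1\geq\lambda_2\geq\dots$ be the positive eigenvalues of $\cT$, counted with multiplicity, and let $\cN(t)=\#\{n:\lambda_n>t\}$. A tilde marks the corresponding objects for $\wt\cT$. The counting function of $\cT\otimes\wt\cT$ is
$$
\cN_\otimes(t)=\#\{(n,k):\lambda_n\wt\lambda_k>t\},
$$
and the problem is to deduce its behavior as $t\to+0$ from that of $\cN$ and $\wt\cN$. One source of this problem is the theory of $L_2$-small deviations of Gaussian fields; see the survey \cite{NP}.

Karol', Nazarov and Nikitin \cite{KNN} treated regularly varying counting functions, and Karol' and Nazarov \cite{KN} treated slowly varying ones. Rastegaev \cite{R} extended their method to \emph{almost regular} asymptotics
\begin{equation}\label{as}
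\cN(t)\sim\frac{\varphi(1/t)\,s(\ln(1/t))}{t^{1/p}},\qquad t\to+0.
\end{equation}
Here $p>0$, $\varphi$ is a slowly varying function (SVF), and $s$ is a continuous positive function of period $T$. Without periodic factors, a parallel problem for tails of products of independent random variables is studied in \cite{EG,Cline,COWW}.

For equal exponents, the proof in \cite{R} compares $\cN_\otimes$ with an ``almost Mellin convolution'' by passing to the inverse function of the asymptotics of $\wt\cN$. Five lemmas are devoted to this convolution, and the resulting cases are then handled one at a time.

Our proof estimates the counting sum directly. On an interval of fixed length in the variable $\ln(1/\wt\lambda_k)$ the slowly varying factors are almost constant, and one integration by parts evaluates the sum. If the interval is long, the periodic factors average out. This step does not depend on the integrability of the SVFs, and the arithmetic of the periods affects only the value of the average. So a single argument serves all the cases.

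As in \cite{KNN,R}, we treat the largest eigenvalues of each factor separately, which is a form of Dirichlet's hyperbola method. Freezing a slowly changing weight on blocks is a standard device, familiar from the key renewal theorem. No result of \cite{KNN,R} is used without proof.

Elementary properties of SVFs are collected in \S2. The averaging argument occupies \S3. In \S4 we prove the asymptotic formulas. They cover the main results of \cite{R} as follows, where $I=\int_1^\infty\varphi(\sigma)\frac{d\sigma}{\sigma}$, $\wt I$ is defined likewise, and the numbering is that of the arXiv version of \cite{R}.
\begin{enumerate}
\item $\wt p>p$. Theorem~\ref{th1} is \cite[Theorem 1]{R}, and here the proof is essentially unchanged.
\item $\wt p=p$. Theorem~\ref{th2} gives one formula, and Corollary~\ref{cor} lists its special cases:
\begin{enumerate}
\item $I=\wt I=\infty$: \cite[Theorems 3--5]{R};
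\item $I<\infty$, $\wt I=\infty$: \cite[Theorem 6]{R};
\item $I<\infty$, $\wt I<\infty$: \cite[Theorem 7]{R}.
\end{enumerate}
\end{enumerate}
Theorem~\ref{th2} is stronger than these statements, because it does without the extra hypotheses of \cite[Theorems 5--7]{R}. The application to small deviations in \cite[\S5]{R} takes spectral asymptotics as its input, and we do not repeat it.

The letter $C$ stands for positive constants that may depend on the operators. Any further dependence is indicated.

\section{Auxiliary facts on slowly varying functions}

By an SVF we mean a positive continuous function $\varphi$ on $[1,\infty)$ such that $\varphi(c\tau)/\varphi(\tau)\to1$ as $\tau\to\infty$ for each $c>0$. We work in the logarithmic variable and put $\ell(x)=\varphi(e^x)$ for $x\geq0$ and $\ell(x)=\varphi(1)$ for $x<0$. The uniform convergence theorem and Potter's bound then read as follows.

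\begin{proposition}[{\cite[Theorems 1.2.1 and 1.5.6]{BGT}}]\label{svf}\leavevmode
\begin{enumerate}
\item $\ell(x+c)/\ell(x)\to1$ as $x\to+\infty$, uniformly for $c$ in bounded sets.
\item For each $\delta>0$ we have $\ell(x+c)\leq C(\delta)e^{\delta|c|}\ell(x)$ for all $x,c\in\mathbb R$.
\end{enumerate}
\end{proposition}

Let $\phi(\tau)=\int_1^\tau\varphi(\tau/\sigma)\wt\varphi(\sigma)\frac{d\sigma}{\sigma}$ be the Mellin convolution of two SVFs. For $R>0$ and $x\geq2R$ put
$$
L(x)=\phi(e^x)=\int_0^x\ell(x-y)\wt\ell(y)\,dy,\qquad
L_R(x)=\int_R^{x-R}\ell(x-y)\wt\ell(y)\,dy.
$$
Put also $I_R=\int_0^R\ell(y)\,dy$, so that $I_R\to I\in(0,\infty]$ as $R\to\infty$. We agree that $1/\infty=0$. The next lemma is known, cf.\ \cite[Theorem 2.2]{KNN} and \cite[\S2.1]{COWW}; we include the usual proof.

\begin{lemma}\label{conv}\leavevmode
\begin{enumerate}
\item $\ell(R)=o(I_R)$ as $R\to\infty$.
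\item For fixed $R$ and $x\to\infty$,
\begin{equation}\label{Lsplit}
L(x)=\ell(x)\big(\wt I_R+o(1)\big)+L_R(x)+\wt\ell(x)\big(I_R+o(1)\big).
\end{equation}
Consequently,
\begin{equation}\label{ratio}
\limsup_{x\to\infty}\frac{\ell(x)}{L(x)}\leq\frac1{\wt I},\qquad
\limsup_{x\to\infty}\frac{\wt\ell(x)}{L(x)}\leq\frac1{I}.
\end{equation}
\item $\phi$ varies slowly at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For each fixed $c>0$ and large $R$ we have $I_R\geq\int_{R-c}^R\ell(y)\,dy\sim c\,\ell(R)$.

2. Proposition~\ref{svf}, part 1, applied on $[0,R]$ and on $[x-R,x]$, gives \eqref{Lsplit}. Since $R$ is arbitrary, \eqref{ratio} follows.

3. Fix $c>0$ and split the integrals $L(x+c)$ and $L(x)$ at $y=x-R$. The ratio of the parts over $[0,x-R]$ tends to $1$ as $R\to\infty$, uniformly in $x$. The ratio of the remaining parts tends to $I_{R+c}/I_R$ as $x\to\infty$, and $I_{R+c}/I_R\to1$ as $R\to\infty$ by part~1. Hence $L(x+c)\sim L(x)$.
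\end{proof}

\section{Preliminary facts on averaging of the periodic factors}

Put $x=\ln(1/t)$, $x_n=\ln(1/\lambda_n)$, $\varrho(x)=e^{x/p}s(x)$, and
$$
N(x)=\cN(e^{-x})=\#\{n:x_n<x\},\qquad
N_\otimes(x)=\cN_\otimes(e^{-x})=\sum_kN(x-\wt x_k).
$$
Then \eqref{as} says that $N(x)\sim\ell(x)\varrho(x)$ as $x\to+\infty$. Since $N$ is locally bounded and vanishes for $x\leq x_1$,
\begin{equation}\label{bound}
N(x)\leq Ce^{x/p}\ell(x),\qquad x\in\mathbb R.
\end{equation}
The function $\varrho$ is nondecreasing (cf.\ \cite[Lemma 6]{R}), because for $u<v$
$$
\frac{\varrho(v)}{\varrho(u)}=\lim_{j\to\infty}\frac{N(v+jT)}{N(u+jT)}\geq1.
$$

In the rest of this section $\wt\cT$ has almost regular asymptotics with the same exponent:
\begin{equation}\label{as2}
\wt\cN(t)\sim\frac{\wt\varphi(1/t)\,\wt s(\ln(1/t))}{t^{1/p}},\qquad t\to+0,
\end{equation}
where $\wt\varphi$ is an SVF and $\wt s$ is continuous, positive and $\wt T$-periodic. Denote by $\langle\cdot\rangle$ the mean over a period. The measure
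$$
d\nu(y)=e^{-y/p}\,d\wt\varrho(y)=\tfrac1p\,\wt s(y)\,dy+d\wt s(y)
$$
is nonnegative, atomless and $\wt T$-periodic. Its mass on one period is $\wt T\langle\wt s\rangle/p$.

If $T$ and $\wt T$ are commensurable, we replace them by a common multiple, so that $T=\wt T$, and put
\begin{equation}\label{scomm}
s_\otimes(x)=\frac1T\int_0^Ts(x-y)\,d\nu(y)=\frac{e^{-x/p}}{T}\int_0^T\varrho(x-y)\,d\wt\varrho(y).
\end{equation}
This function is continuous, positive and $T$-periodic. The second expression for $\nu$ shows that $s_\otimes=\frac1p(s\star\wt s)+(s\star\wt s)'$, where $(s\star\wt s)(x)=\frac1T\int_0^Ts(x-y)\wt s(y)\,dy$. If $T$ and $\wt T$ are incommensurable, we put
\begin{equation}\label{sincomm}
s_\otimes(x)\equiv\mathfrak C=\frac{\langle s\rangle\langle\wt s\rangle}{p}.
\end{equation}
The following lemma is the only place where the two cases differ. Equidistribution is used for the same purpose in \cite[Lemma 5]{R}.

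\begin{lemma}\label{mean}
As $v-u\to\infty$, uniformly in $x,u\in\mathbb R$,
$$
\frac1{v-u}\int_u^vs(x-y)\,d\nu(y)=s_\otimes(x)+o(1).
$$
\end{lemma}

\begin{proof}
Removing the incomplete periods at the two ends changes the integral and the length by $O(1)$. So we may take $u=m\wt T$ and $v=(m+n)\wt T$ with integers $m,n$. The left-hand side is then
$$
\frac1{\wt T}\int_0^{\wt T}\bigg(\frac1n\sum_{j=0}^{n-1}s(x-u-y-j\wt T)\bigg)\,d\nu(y).
$$
For $T=\wt T$ this equals $s_\otimes(x)$. For irrational $\wt T/T$ the inner average tends to $\langle s\rangle$ uniformly, by Weyl's argument. Indeed, for $e^{2\pi ikz/T}$, $k\neq0$, in place of $s(z)$ its modulus is at most $2/(n|1-e^{2\pi ik\wt T/T}|)$, and $s$ is a uniform limit of trigonometric polynomials. The limit of the whole expression is therefore $\langle s\rangle\langle\wt s\rangle/p$.
\end{proof}

We can now evaluate the central part of the counting sum,
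$$
M_R(x)=e^{-x/p}\sum_{R\leq\wt x_k<x-R}N(x-\wt x_k)=e^{-x/p}\int_{[R,x-R)}N(x-y)\,d\wt N(y).
$$

\begin{lemma}\label{middle}
For each $\eps>0$ there is $R(\eps)$ such that
$$
|M_R(x)-s_\otimes(x)L_R(x)|\leq\eps L_R(x)\qquad\text{for } R\geq R(\eps),\ x\geq3R.
$$
\end{lemma}

\begin{proof}
Fix $W>0$ such that the error in Lemma~\ref{mean} is less than $\eps/2$ whenever $v-u\geq W$. Consider a block $J=[u,v)$ with $W\leq v-u\leq2W$. Below, $o(\cdot)$ refers to $\min(u,x-v)\to\infty$ and is uniform over such blocks.

By Proposition~\ref{svf}, part 1, uniformly for $y\in[u,v]$,
\begin{gather*}
N(x-y)=\ell(x-u)\varrho(x-y)(1+o(1)),\\
D(y):=\wt N(y)-\wt\ell(u)\wt\varrho(y)=o\big(\wt\ell(u)e^{u/p}\big).
\end{gather*}
The function $y\mapsto\varrho(x-y)$ is positive, continuous and nonincreasing, so integration by parts gives
$$
\bigg|\int_J\varrho(x-y)\,dD(y)\bigg|\leq2\varrho(x-u)\sup_{[u,v]}|D|=o\big(\wt\ell(u)e^{x/p}\big).
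$$
We may thus first replace $N(x-y)$ by $\ell(x-u)\varrho(x-y)$, since $d\wt N\geq0$, and then replace $d\wt N$ by $\wt\ell(u)\,d\wt\varrho$. As $\varrho(x-y)\,d\wt\varrho(y)=e^{x/p}s(x-y)\,d\nu(y)$ and $\nu(J)\leq C(W)$, the result is
\begin{equation}\label{block}
e^{-x/p}\int_JN(x-y)\,d\wt N(y)=\ell(x-u)\wt\ell(u)\bigg(\int_Js(x-y)\,d\nu(y)+o(1)\bigg).
\end{equation}
On the other hand,
\begin{equation}\label{block2}
\int_J\ell(x-y)\wt\ell(y)\,dy=\ell(x-u)\wt\ell(u)\,(v-u)(1+o(1)).
\end{equation}
By the choice of $W$, there is $R(\eps)\geq W$ such that the ratio of \eqref{block} to \eqref{block2} is within $\eps$ of $s_\otimes(x)$ whenever $\min(u,x-v)\geq R(\eps)$.

For $R\geq R(\eps)$ and $x\geq3R$ the interval $[R,x-R)$ has length at least $W$, so it is a disjoint union of such blocks. Summing over them proves the lemma.
\end{proof}

\section{Spectral asymptotics of the tensor product}

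We use the series
$$
s^*(x)=\sum_k\wt\lambda_k^{1/p}s(x+\ln\wt\lambda_k),\qquad
\wt s^{\,*}(x)=\sum_n\lambda_n^{1/p}\,\wt s(x+\ln\lambda_n).
$$
If $\sum_k\wt\lambda_k^{1/p}<\infty$, the first series converges uniformly, and $s^*$ is continuous, positive and $T$-periodic. The second series behaves in the same way.

We begin with different exponents. The dominated convergence argument is the one in \cite{R}.

\begin{theorem}\label{th1}
Let $\cT$ satisfy \eqref{as}, and let $\wt\cN(t)=O(t^{-1/\wt p})$ as $t\to+0$ for some $\wt p>p$. Then
$$
\cN_\otimes(t)\sim\frac{\varphi(1/t)\,s^*(\ln(1/t))}{t^{1/p}},\qquad t\to+0.
$$
\end{theorem}

\begin{proof}
We have
$$
\frac{N_\otimes(x)}{e^{x/p}\ell(x)}-s^*(x)=\sum_k\bigg(\frac{N(x-\wt x_k)}{e^{x/p}\ell(x)}-\wt\lambda_k^{1/p}s(x-\wt x_k)\bigg),
$$
and each term tends to zero as $x\to\infty$. By \eqref{bound} and Proposition~\ref{svf}, part 2, the modulus of the $k$th term is at most $C(\delta)\wt\lambda_k^{1/p}e^{\delta|\wt x_k|}$. Since $\wt\lambda_k=O(k^{-\wt p})$, this majorant is summable if $\wt p(1/p-\delta)>1$. Hence the sum tends to zero, while $\min s^*>0$.
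\end{proof}

Now let the exponents be equal. Tonelli's theorem and \eqref{bound} give
$$
\sum_n\lambda_n^{1/p}=\frac1p\int_{x_1}^\infty e^{-y/p}N(y)\,dy\leq C\int_{x_1}^\infty\ell(y)\,dy.
$$
So the series $\wt s^{\,*}$ converges uniformly if $I<\infty$, and likewise $s^*$ does if $\wt I<\infty$. Define the bounded functions
$$
b=\begin{cases}s^*-\wt I\,s_\otimes,&\wt I<\infty,\\0,&\wt I=\infty,\end{cases}
\qquad\quad
\wt b=\begin{cases}\wt s^{\,*}-I\,s_\otimes,&I<\infty,\\0,&I=\infty.\end{cases}
$$

\begin{theorem}\label{th2}
Let $\cT$ and $\wt\cT$ satisfy \eqref{as} and \eqref{as2}, and let $s_\otimes$ be given by \eqref{scomm} or \eqref{sincomm}. Then, with $x=\ln(1/t)$,
\begin{equation}\label{main}
\cN_\otimes(t)\sim\frac{\phi(1/t)\,s_\otimes(x)+\varphi(1/t)\,b(x)+\wt\varphi(1/t)\,\wt b(x)}{t^{1/p}},\qquad t\to+0.
\end{equation}
\end{theorem}

\begin{proof}
Put $f(x)=e^{-x/p}N_\otimes(x)$. Fix $0<\eps<\min s_\otimes$ and $R\geq R(\eps)$, and let $x\geq3R$. Divide the pairs $(n,k)$ with $x_n+\wt x_k<x$ into three groups:
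$$
\wt x_k<R,\qquad R\leq\wt x_k<x-R,\qquad \wt x_k\geq x-R.
$$
In the third group $x_n<R$, and each such $n$ occurs $\wt N(x-x_n)-\wt N(x-R)$ times. Therefore
\begin{equation}\label{split}
\begin{split}
N_\otimes(x)={}&\sum_{\wt x_k<R}N(x-\wt x_k)+e^{x/p}M_R(x)\\
&+\sum_{x_n<R}\wt N(x-x_n)-N(R)\wt N(x-R).
\end{split}
\end{equation}
Let $s_R^*$ and $\wt s_R^{\,*}$ be the partial sums of $s^*$ and $\wt s^{\,*}$ over $\wt x_k<R$ and $x_n<R$. The two sums in \eqref{split} have a fixed finite number of terms, so as $x\to\infty$ they equal
$$
e^{x/p}\ell(x)\big(s_R^*(x)+o(1)\big)\quad\text{and}\quad e^{x/p}\wt\ell(x)\big(\wt s_R^{\,*}(x)+o(1)\big).
$$
By \eqref{bound}, $N(R)\wt N(x-R)\leq Ce^{x/p}\ell(R)\wt\ell(x)$ for large $x$, with $C$ independent of~$R$.

Multiply \eqref{split} by $e^{-x/p}$, subtract \eqref{Lsplit} multiplied by $s_\otimes(x)$, and apply Lemma~\ref{middle}. With $b_R=s_R^*-\wt I_Rs_\otimes$ and $\wt b_R=\wt s_R^{\,*}-I_Rs_\otimes$ we obtain
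$$
\big|f-Ls_\otimes-\ell b_R-\wt\ell\,\wt b_R\big|\leq\eps L+C\ell(R)\,\wt\ell+o(\ell+\wt\ell\,),\qquad x\to\infty.
$$
Let $\Delta=f-Ls_\otimes-\ell b-\wt\ell\,\wt b$. Then \eqref{ratio} yields
$$
\limsup_{x\to\infty}\frac{|\Delta(x)|}{L(x)}\leq\eps+\frac{C\ell(R)}{I}+\frac{\sup|b_R-b|}{\wt I}+\frac{\sup|\wt b_R-\wt b|}{I}.
$$
The first fraction tends to zero as $R\to\infty$ by Lemma~\ref{conv}, part 1. Each of the other two is zero if its denominator is infinite, and otherwise tends to zero by the uniform convergence of the corresponding series. Since $\eps$ is arbitrary, $\Delta=o(L)$.

Finally, count only the pairs with $k=1$, only those with $n=1$, or only those of the second group. For fixed $R\geq R(\eps)$ this gives, respectively,
\begin{equation}\label{lower}
\ell=O(f),\qquad\wt\ell=O(f),\qquad L_R=O(f),
\end{equation}
the last by Lemma~\ref{middle}. So $L=O(f)$ by \eqref{Lsplit}. Hence $\Delta=o(f)$, which is \eqref{main}.
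\end{proof}

To recover the formulas of \cite{R}, put
$$
h_{\varphi,\wt\varphi}(\tau)=\int_1^{\sqrt\tau}\varphi(\sigma)\wt\varphi(\tau/\sigma)\frac{d\sigma}{\sigma},
\qquad\text{so that}\quad \phi=h_{\varphi,\wt\varphi}+h_{\wt\varphi,\varphi}.
$$
For convergent integrals, \cite{R} imposes the following condition on the ordered pair $(\varphi,\wt\varphi)$:
\begin{equation}\label{cond}
\int_1^\infty\varphi(\sigma)\,\sup_{\tau>\sigma^2}\frac{\wt\varphi(\tau/\sigma)}{\wt\varphi(\tau)}\,\frac{d\sigma}{\sigma}<\infty.
\end{equation}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~{\rm\ref{th2}}, the following relations hold as $t\to+0$, with $x=\ln(1/t)$.
\begin{enumerate}
\item If $I=\wt I=\infty$, then
$$
\cN_\otimes(t)\sim t^{-1/p}\phi(1/t)\,s_\otimes(x),
$$
and $\phi$ varies slowly. In particular, $\cN_\otimes(t)\sim\mathfrak C\,t^{-1/p}\phi(1/t)$ for incommensurable periods.
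\item If $I<\infty$, $\wt I=\infty$ and \eqref{cond} holds, then
$$
\cN_\otimes(t)\sim t^{-1/p}\big(h_{\wt\varphi,\varphi}(1/t)\,s_\otimes(x)+\wt\varphi(1/t)\,\wt s^{\,*}(x)\big).
$$
\item If $I<\infty$, $\wt I<\infty$ and \eqref{cond} holds for both $(\varphi,\wt\varphi)$ and $(\wt\varphi,\varphi)$, then
$$
\cN_\otimes(t)\sim t^{-1/p}\big(\varphi(1/t)\,s^*(x)+\wt\varphi(1/t)\,\wt s^{\,*}(x)\big).
$$
\end{enumerate}
\end{corollary}

\begin{proof}
In part 1 we have $b=\wt b=0$, and $\phi$ varies slowly by Lemma~\ref{conv}. Under \eqref{cond}, dominated convergence gives $h_{\varphi,\wt\varphi}=(I+o(1))\wt\varphi$. Hence
\begin{align*}
\phi-I\wt\varphi&=h_{\wt\varphi,\varphi}+o(\wt\varphi)&&\text{in part 2,}\\
\phi-I\wt\varphi-\wt I\varphi&=o(\varphi+\wt\varphi)&&\text{in part 3.}
\end{align*}
Substitute this into \eqref{main}. The errors are negligible by \eqref{lower}.
\end{proof}

\begin{remark}
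For $I=\wt I=\infty$ and incommensurable periods, \cite[Theorem 4]{R} gives $\cN_\otimes(t)\sim t^{-1/p}\psi(1/t)\phi(1/t)$ with an unspecified SVF $\psi$ bounded away from $0$ and $\infty$. In \cite[Theorem 5]{R} it is identified with $\mathfrak C$ provided that $\sigma\ln\sigma\cdot\varphi'(\sigma)/\varphi(\sigma)$ and the same expression for $\wt\varphi$ are bounded. The general case is left open in \cite[Remark 4]{R}. Part 1 of Corollary~\ref{cor} shows that one can always take $\psi\equiv\mathfrak C$.
\end{remark}

\begin{remark}
The remaining statement of \cite[\S4]{R}, Theorem 2, is an intermediate two-sided estimate from which Theorems 3--7 are derived there. Its place is taken here by the identity \eqref{split} and Lemma~\ref{middle}. Up to auxiliary factors tending to $1$, the Stieltjes integral in that estimate is $\int_R^{x-R}\ell(x-y)\wt\ell(y)s(x-y)\,d\nu(y)$. On each block this integral also equals the right-hand side of \eqref{block}, so its ratio to $M_R(x)$ tends to $1$ as $R\to\infty$, uniformly in $x\geq3R$.
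\end{remark}

\begin{example}
Part 3 of Corollary~\ref{cor} is false without condition \eqref{cond}, so the first term of \eqref{main} matters even when both integrals converge. Take $s=\wt s=1$ and $\ell=\wt\ell=e^{-g}$, where
$$
g(x)=\sqrt x\,\big(2+\cos(\pi\log_2x)\big)\ \text{ for } x\geq1,\qquad g(x)=3\ \text{ for } x<1.
$$
Since $g'(x)\to0$, the function $\varphi$ is an SVF and $e^{x/p}\ell(x)$ eventually increases to infinity. So diagonal operators satisfying \eqref{as} and \eqref{as2} exist. Clearly $I=\wt I<\infty$. Along the sequence $x=4^j$ we have $\ell(x)=e^{-3\sqrt x}$, whereas
$$
L(x)\geq\int_{x/2}^{x/2+1}\ell(x-y)\ell(y)\,dy\sim\ell(x/2)^2=e^{-\sqrt{2x}}.
$$
By Theorem~\ref{th2}, along this sequence $t^{1/p}\cN_\otimes(t)\sim\phi(1/t)/p$, which is of higher order than $\varphi(1/t)$.
\end{example}

\end{document}
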